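# Operator Hölder estimates via the Poisson integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Aleksandrov–Peller theorem: if $f$ is Hölder of order $\alpha\in(0,1)$, then $\|f(A)-f(B)\|\le\operatorname{const}\|A-B\|^\alpha$ for all self-adjoint $A$ and $B$ with bounded difference. Besides the spectral theorem, the proof uses the resolvent identity, the Cauchy–Schwarz inequality and the semigroup law for the Poisson kernel. The method also covers arbitrary moduli of continuity, all Hölder–Zygmund classes, unitary operators and contractions.

**Résumé.** Nous donnons une preuve courte du théorème d'Aleksandrov et Peller sur les fonctions höldériennes d'opérateurs auto-adjoints. Elle repose sur l'identité de la résolvante et sur le semi-groupe de Poisson. La méthode s'étend aux différences d'ordre supérieur, aux opérateurs unitaires et aux contractions.

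## 1. Introduction

A scalar Lipschitz condition on $f$ gives no bound of the form $\|f(A)-f(B)\|\le\operatorname{const}\|A-B\|$ for self-adjoint operators. Farforovskaya found the first counterexample, and by results of McIntosh and Kato even $|x|$ is one; see [AP4] for the history.

Hölder conditions, in contrast, do pass to operators. For $0<\alpha<1$, let $\Lambda_\alpha(\mathbb R)$ be the class of functions $f:\mathbb R\to\mathbb C$ with
$$
\|f\|_{\Lambda_\alpha}=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}<\infty .
$$
Aleksandrov and Peller [AP1], [AP2] discovered that
$$
\|f(A)-f(B)\|\le C_\alpha\|f\|_{\Lambda_\alpha}\|A-B\|^\alpha. \tag{1.1}
$$
Their original proof rests on an operator Bernstein inequality, obtained in [Pe] with double operator integrals. Nikol'skaya and Farforovskaya [NF] gave another proof, based on Schur multipliers.

The simplest earlier proof known to us is the one in [AP4, §§1.4, 1.7], which incorporates an idea from [AP3]. One expands $f$ in a Littlewood–Paley series and estimates its terms $f_k$, which are entire functions of exponential type. For bounded $A$ and $B$, one then bounds the type of $\lambda\mapsto f_k(A+\lambda(B-A))$ and applies Bernstein's theorem on entire functions. A further argument passes to unbounded operators.

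The proof below needs no Fourier decomposition, entire functions, Bernstein inequality or operator integrals, and it treats bounded and unbounded operators alike. It comes from two observations about the Poisson integral $P_t$. First, the Poisson kernel is a difference of two resolvents, which gives
$$
\|(P_tg)(A)-(P_tg)(B)\|\le t^{-1}\|g\|_\infty\|A-B\| \tag{1.2}
$$
with no condition on the Fourier transform of $g$. Second, $P_tf-P_{2t}f$ is the Poisson integral of the small function $f-P_tf$.

Splitting $f$ at the scale $\|A-B\|$ and summing over larger scales is the plan of [AP2], and we keep it. The use of Poisson integrals to measure Hölder smoothness is classical [S, Ch. V]. Square integrals of resolvents along lines are familiar from Kato's theory of smooth perturbations [K] and from the Besov calculus of Batty, Gomilko and Tomilov [BGT]. Up to a constant, (1.2) also follows from the results of [Pe]. Our contribution is to note that its direct proof and the semigroup law already suffice for (1.1).

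The complete proof of (1.1), which is Theorem 4.1 of [AP1], is in §2. The remaining sections are extensions: §3 treats higher order differences and general moduli of continuity, and §4 treats unitary operators and contractions. We do not consider the Schatten–von Neumann estimates of [AP1].

## 2. Norm estimates for self-adjoint operators

Self-adjoint operators may be unbounded. Saying that $A-B$ is bounded means that $B=A+K$ with $K$ bounded and self-adjoint.

**Theorem 2.1.** *Let $0<\alpha<1$ and $f\in\Lambda_\alpha(\mathbb R)$. If $A$ and $B$ are self-adjoint and $A-B$ is bounded, then $f(A)$ and $f(B)$ have the same domain, their difference is bounded, and*
$$
\|f(A)-f(B)\|\le\frac1{\cos(\pi\alpha/2)}\Big(2+\frac1{1-2^{\alpha-1}}\Big)\|f\|_{\Lambda_\alpha}\|A-B\|^\alpha .
$$

For $t>0$ and a bounded continuous function $g$, put $P_tg=p_t*g$, where
$$
p_t(x)=\frac1\pi\,\frac t{x^2+t^2}=\frac1{2\pi i}\Big(\frac1{x-it}-\frac1{x+it}\Big).
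$$
Recall that $\int p_t=1$ and $P_tP_t=P_{2t}$.

**Lemma 2.2.** *Inequality (1.2) holds for every bounded continuous $g$ and every $t>0$.*

**Proof.** Write $R_A(z)=(A-zI)^{-1}$, and let $u,v$ be unit vectors. By the spectral theorem and Fubini's theorem,
$$
\big((P_tg)(A)u,v\big)=\frac1{2\pi i}\int_{\mathbb R}g(s)\,\big((R_A(s+it)-R_A(s-it))u,v\big)\,ds \tag{2.1}
$$
and
$$
\int_{\mathbb R}\|R_A(s\pm it)u\|^2\,ds=\int_{\mathbb R}\frac{ds}{s^2+t^2}=\frac\pi t. \tag{2.2}
$$
The same formulae hold for $B$. Since $R_A(z)-R_B(z)=R_A(z)(B-A)R_B(z)$, we have
$$
\big|\big((R_A(z)-R_B(z))u,v\big)\big|\le\|A-B\|\,\|R_B(z)u\|\,\|R_A(\bar z)v\|.
$$
By (2.2) and the Cauchy–Schwarz inequality, the integral of this over either line $\operatorname{Im}z=\pm t$ is at most $\pi t^{-1}\|A-B\|$. Subtracting (2.1) for $B$ from (2.1) for $A$ gives (1.2). ∎

**Proof of Theorem 2.1.** We may assume that $\|f\|_{\Lambda_\alpha}\le1$ and $\delta=\|A-B\|>0$. Suppose first that $f$ is bounded. Then
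$$
\|f-P_tf\|_\infty\le\int_{\mathbb R}|s|^\alpha p_t(s)\,ds=c\,t^\alpha,\qquad c=\frac1{\cos(\pi\alpha/2)}. \tag{2.3}
$$
Put $d(t)=\|(P_tf)(A)-(P_tf)(B)\|$. Since $P_tf=P_{2t}f+P_t(f-P_tf)$, the lemma and (2.3) give
$$
d(t)\le d(2t)+c\,\delta\,t^{\alpha-1}.
$$
The lemma also gives $d(t)\le\delta\|f\|_\infty/t\to0$ as $t\to\infty$. Using (2.3) at $t=\delta$ and iterating, we obtain
$$
\|f(A)-f(B)\|\le2c\,\delta^\alpha+d(\delta)\le2c\,\delta^\alpha+c\,\delta^\alpha\sum_{k\ge0}2^{k(\alpha-1)},
$$
which is the required bound.

For unbounded $f$, let $f_N$ be $f$ followed by the nearest point projection onto the disk $\{|w|\le N\}$. Then $\|f_N\|_{\Lambda_\alpha}\le1$, so the bound holds for every $f_N$. By the spectral theorem, $u$ lies in the domain of $f(A)$ exactly when $\sup_N\|f_N(A)u\|<\infty$, and in that case $f_N(A)u\to f(A)u$. The same is true for $B$. Hence the domains coincide and the bound passes to the limit. ∎

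## 3. Higher order differences and moduli of continuity

Fix a positive integer $n$. We write $c_n$ for constants that depend only on $n$ and may change from line to line. Put
$$
(\Delta_K^nf)(A)=\sum_{j=0}^n(-1)^{n-j}\binom nj f(A+jK),
$$
and use the same notation for real numbers in place of $A$ and $K$. For continuous $f$, let
$$
\omega_n(f,t)=\sup_{|h|\le t}\|\Delta_h^nf\|_\infty,\qquad
\omega_n^*(f,\delta)=\delta^n\int_\delta^\infty\frac{\omega_n(f,t)}{t^{n+1}}\,dt .
$$
For a positive integer $k$, the function $\Delta^n_{kh}f$ is a sum of $k^n$ translates of $\Delta_h^nf$. Hence $\omega_n(f,\lambda t)\le(1+\lambda)^n\omega_n(f,t)$ for $\lambda>0$.

**Theorem 3.1.** *Let $A$ and $K$ be self-adjoint with $\|K\|\le\delta$, where $\delta>0$. Then*
$$
\|(\Delta_K^nf)(A)\|\le c_n\,\omega_n^*(f,\delta)
$$
*for every bounded continuous $f$. If $n=1$, the function $f$ need not be bounded.*

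For $n=1$ this is the estimate of [AP1], [AP2] for arbitrary moduli of continuity. In particular, it gives (1.1) with $C_\alpha=c_1(1-\alpha)^{-1}$.

The proof is that of §2, with $I-P_t$ replaced by an average of $n$th differences. This is a standard device of approximation theory, also used in [AP2, §2]. Let
$$
\varphi(s)=a\prod_{k=1}^{n+1}\frac1{s^2+k^2},\qquad
(S_tf)(x)=(-1)^n\int_{\mathbb R}(\Delta^n_{ts}f)(x)\,\varphi(s)\,ds,\qquad Q_t=I-S_t,
$$
where $a$ is chosen so that $\int\varphi=1$. Let $f$ be any continuous function with finite $\omega_n(f,\cdot)$. Since $\int(1+|s|)^n\varphi(s)\,ds<\infty$, the function $S_tf$ is continuous and
$$
\|S_tf\|_\infty\le c_n\,\omega_n(f,t). \tag{3.1}
$$
By Fubini's theorem $S_tS_{2t}f=S_{2t}S_tf$, and so
$$
S_{2t}f-S_tf=Q_tS_{2t}f-Q_{2t}S_tf. \tag{3.2}
$$
Partial fractions show that $\varphi$ is a linear combination of $p_1,\dots,p_{n+1}$. Therefore, on bounded functions, $Q_t$ is a finite linear combination of $P_t,P_{2t},P_{3t},\dots$ with coefficients depending only on $n$.

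**Lemma 3.2.** *Let $X$ be a linear space of bounded continuous functions that is invariant under all $P_t$. Let $L$ be a linear map from $X$ to a normed space such that*
$$
\|Lg\|\le M\|g\|_\infty,\qquad\|LP_tg\|\le M(\delta/t)^n\|g\|_\infty\qquad(g\in X,\ t>0). \tag{3.3}
$$
*Then $\|Lf\|\le c_nM\,\omega_n^*(f,\delta)$ for every $f\in X$.*

**Proof.** We have $\|LQ_tg\|\le c_nM(\delta/t)^n\|g\|_\infty$. In particular, $LS_tf\to Lf$ as $t\to\infty$. With $t_k=2^k\delta$, this gives
$$
Lf=LS_\delta f+\sum_{k\ge0}L\big(S_{2t_k}f-S_{t_k}f\big). \tag{3.4}
$$
By (3.1) and (3.2),
$$
\|LS_\delta f\|\le c_nM\,\omega_n(f,\delta),\qquad
\big\|L\big(S_{2t_k}f-S_{t_k}f\big)\big\|\le c_nM\,2^{-kn}\omega_n(f,t_k). \tag{3.5}
$$
Since $\omega_n(f,\cdot)$ is nondecreasing, $\sum_{k\ge0}2^{-kn}\omega_n(f,t_k)\le c_n\,\omega_n^*(f,\delta)$. ∎

**Proof of Theorem 3.1.** We check (3.3) for $Lg=(\Delta_K^ng)(A)$. Clearly $\|Lg\|\le2^n\|g\|_\infty$. Every operator function $R$ of class $C^n$ on $[0,n]$ satisfies
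$$
\sum_{j=0}^n(-1)^{n-j}\binom njR(j)=\int_{[0,1]^n}R^{(n)}(\tau_1+\dots+\tau_n)\,d\tau_1\cdots d\tau_n. \tag{3.6}
$$
Take $R(\tau)=(A+\tau K-zI)^{-1}$ with $\operatorname{Im}z=\pm t$. Then $R^{(n)}=(-1)^nn!\,(RK)^nR$ and $\|R\|\le1/t$, so for unit vectors $u,v$,
$$
|(R^{(n)}u,v)|\le n!\,\delta^nt^{1-n}\|Ru\|\,\|R^*v\|.
$$
By (2.2), for each $\tau$ the integral of this over either line is at most $\pi n!\,(\delta/t)^n$. Now (2.1) and (3.6) give $\|LP_tg\|\le n!\,(\delta/t)^n\|g\|_\infty$, and Lemma 3.2 applies.

For $n=1$, the truncation used in §2 does not increase $\omega_1(f,\cdot)$, and it removes the boundedness assumption as before. ∎

Now let $\alpha>0$ be arbitrary, and let $m$ be the least integer greater than $\alpha$. The Hölder–Zygmund class $\Lambda_\alpha(\mathbb R)$ consists of the continuous $f$ with $\|f\|_{\Lambda_\alpha}=\sup_{t>0}t^{-\alpha}\omega_m(f,t)<\infty$. When both $f$ and $A$ are unbounded, $(\Delta_K^nf)(A)$ is defined in [AP1] by weak-star continuity. To recover that formulation we use two standard facts about these classes:

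- Each $f\in\Lambda_\alpha(\mathbb R)$ is $O(|x|^\beta)$ at infinity for every $\beta>\alpha$.
- A sequence tends to zero weak-star if and only if it is bounded in $\Lambda_\alpha(\mathbb R)$ and tends to zero locally uniformly after subtraction of suitable polynomials of degree less than $m$.

**Corollary 3.3.** *Let $0<\alpha<n$, and let $A$ and $K$ be self-adjoint with $K$ bounded. The map $f\mapsto(\Delta_K^nf)(A)$ on $L^\infty\cap\Lambda_\alpha(\mathbb R)$ has exactly one extension to $\Lambda_\alpha(\mathbb R)$ that is sequentially continuous from the weak-star topology to the strong operator topology. This extension satisfies*
$$
\|(\Delta_K^nf)(A)\|\le C_{n,\alpha}\|f\|_{\Lambda_\alpha}\|K\|^\alpha .
$$
*For bounded $A$ it is given by the original finite sum.*

**Proof.** Assume that $\delta=\|K\|>0$, and let $L$ be as in the last proof. For $f\in\Lambda_\alpha(\mathbb R)$ we have $\omega_n(f,t)\le2^{n-m}\|f\|_{\Lambda_\alpha}t^\alpha$. Thus the functions $S_tf$ are bounded, and (3.5) still holds. The right-hand side of (3.4) therefore defines a linear extension with the stated bound.

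If $f_j\to0$ weak-star, then for each $t$ the functions $S_tf_j$ are uniformly bounded and tend to zero pointwise. So each term of (3.4) tends to zero strongly. By (3.5), the series converges in norm uniformly in $j$. This proves sequential continuity.

For uniqueness, write $(Q_tf)(x)=\int f(x+ts)q(s)\,ds$, where $q$ is a rational function without real poles and $q(s)=O(|s|^{-2n-2})$. The functions $Q_tf$ are bounded in $\Lambda_\alpha(\mathbb R)$. For $\alpha<\beta<m$,
$$
(Q_tf)^{(m)}(x)=(-t)^{-m}\int_{\mathbb R} f(x+ts)q^{(m)}(s)\,ds=O(t^{\beta-m}),\qquad t\to\infty,
$$
locally uniformly in $x$. By Taylor's formula, $Q_tf\to0$ weak-star. Thus $f$ is the weak-star limit of the bounded functions $S_{t_k}f$, and the extension is unique.

If $A$ is bounded, the finite sum is itself such an extension, because it annihilates polynomials of degree less than $n$ and respects locally uniform convergence. ∎

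This is Theorem 4.2 of [AP1]. Taking $\alpha=1$ and $n=2$ gives the operator Zygmund inequality.

## 4. Norm estimates for unitary operators and contractions

We identify a function $f$ on the unit circle $\mathbb T$ with the periodic function $x\mapsto f(e^{ix})$. Then $P_t$ multiplies the $k$th Fourier coefficient by $e^{-|k|t}$. For contractions we use von Neumann's inequality: $\|f(T)\|\le\|f\|_\infty$ whenever $\|T\|\le1$ and $f$ belongs to the disk algebra.

**Theorem 4.1.** *Let $T(\tau)$, $0\le\tau\le n$, be a $C^n$ path of contractions with $\|T^{(j)}(\tau)\|\le\delta^j$ for $1\le j\le n$. Suppose that $f$ belongs to the disk algebra, or that $f\in C(\mathbb T)$ and all $T(\tau)$ are unitary. Then*
$$
\Big\|\sum_{j=0}^n(-1)^{n-j}\binom njf(T(j))\Big\|\le c_n\,\omega_n^*(f,\delta).
$$

**Proof.** Let $X$ be the disk algebra or $C(\mathbb T)$ respectively, and let $Lf$ be the sum on the left. Then $\|Lg\|\le2^n\|g\|_\infty$ on $X$. Put $r=e^{-t}$ and $R=(I-r\bar\zeta T(\tau))^{-1}$ for $\zeta\in\mathbb T$, and let $\mu$ be normalized Lebesgue measure on $\mathbb T$. Expanding $R$ in a geometric series gives $\|R\|\le(1-r)^{-1}$ and
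$$
(P_tg)(T(\tau))=\int_{\mathbb T}g(\zeta)(R+R^*-I)\,d\mu(\zeta),\qquad
\int_{\mathbb T}\|Ru\|^2d\mu\le\frac{\|u\|^2}{1-r^2}.
$$
The last inequality also holds for $R^*$.

The $n$th derivative of $R$ in $\tau$ is a sum of at most $c_n$ terms of the form
$$
W=(r\bar\zeta)^kRT^{(j_1)}R\cdots T^{(j_k)}R,\qquad j_1+\dots+j_k=n,\quad 1\le k\le n.
$$
Apply the Cauchy–Schwarz inequality to the two outer resolvents. For unit vectors $u,v$, this gives
$$
\int_{\mathbb T}|(Wu,v)|\,d\mu\le\frac{\delta^nr^k}{(1-r)^{k-1}(1-r^2)}\le\frac{\delta^n}{(e^t-1)^k}\le n!\,\frac{\delta^n}{t^n}.
$$
The same bound holds for $W^*$. By (3.6), $\|LP_tg\|\le c_n(\delta/t)^n\|g\|_\infty$, and Lemma 3.2 applies. ∎

The path $e^{i\tau A}U$ gives Theorem 2.3 of [AP1]. Any two unitary operators satisfy $V=e^{iA}U$ for some self-adjoint $A$ with $\|A\|\le\frac\pi2\|U-V\|$, so the case $n=1$ gives Theorems 2.1 and 2.4 of that paper. The segment joining two contractions gives its Theorem 3.1.

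We close by noting that for first differences of contractions the Schwarz lemma can replace all kernel estimates. As in [AP3], the perturbation parameter is made complex. The principle that radial smoothness of a holomorphic function controls the other directions is classical; see [R, §6.4].

**Theorem 4.2.** *Let $0<\alpha<1$, and let $f$ be a disk algebra function with $|f(z)-f(w)|\le|z-w|^\alpha$ on the closed disk. Then for all contractions $S$ and $T$,*
$$
\|f(S)-f(T)\|\le\frac{2^{1+\alpha}}{1-2^{\alpha-1}}\|S-T\|^\alpha .
$$

**Proof.** For $\delta>0$, let $\Omega(\delta)$ be the supremum of $\|f(S)-f(T)\|$ over contractions with $\|S-T\|\le\delta$. Fix such a pair and put $r=\max(1-2\delta,0)$. By von Neumann's inequality, $\|f(S)-f(rS)\|$ and $\|f(T)-f(rT)\|$ are at most $(2\delta)^\alpha$.

Since $r(1+2\delta)<1$, the function
$$
G(\lambda)=f\big(rT+\lambda r(S-T)\big)-f(rT)
$$
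is analytic for $|\lambda|<2$. It vanishes at $0$ and its norm is at most $\Omega(2\delta)$. The Schwarz lemma gives $\|G(1)\|\le\frac12\Omega(2\delta)$, and so
$$
\Omega(\delta)\le2(2\delta)^\alpha+\tfrac12\,\Omega(2\delta).
$$
Since $\Omega\le2\|f\|_\infty$, iterating this inequality proves the theorem. ∎
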